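\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\na}{\natural}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\odet}{odet}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Wg}{Wg}

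\begin{document}
\title[Moments on classical supergroups]{All moments of the invariant integral on the orthosymplectic, unitary, queer and periplectic supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulembier and Zhang wrote the invariant integrals on $OSp(m|2n)$ and $U(p|q)$ as iterated Haar and Berezin integrals. Here the integrations are carried out, in every rank and degree and for all four classical series $OSp(m|2n)$, $U(p|q)$, $Q(n)$ and $P(n)$. In each case the generating function of all moments of the matrix elements is obtained explicitly, with any integer power of the Berezinian inserted. For $Q(n)$ and $P(n)$ its coefficients are products of linear factors. The moments on the subgroups of Berezinian one follow. We also prove the power series identity conjectured by Lehner, Wettig, Guhr and Wei, and extend their determinant formula for the supersymmetric Leutwyler--Smilga integral to all powers of the Berezinian.
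\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Integrals over Lie supergroups occur in random matrix theory and in the effective theories of quantum chromodynamics. On a compact classical group, the integral of every monomial in the matrix elements is known through the Weingarten calculus \cite{CM, CS}. That calculus is derived from the fact that averaging over the group is a projection onto the invariants. Most supergroups have volume zero, so for them this starting point is lost.

Coulembier and Zhang \cite[Theorems 5.5 and 6.4]{CZ} found coordinates on $OSp(m|2n)$ and $U(p|q)$ in which the invariant integral is a Berezin integral with an explicit density, followed by the Haar integral of the underlying group. They proposed integrals of monomials as an application and calculated these for $U(1|1)$. In general, both integrations in their formula remain to be performed.

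In this paper we evaluate the integral on all regular functions, both for these two series and for the two strange series. The main results are the following.
\begin{itemize}
\item Theorems \ref{thmOSp} and \ref{thmU} give the generating function of all moments on $OSp(m|2n)$ and $U(p|q)$, with any power of the Berezinian inserted. For $U(p|q)$ the series is summed to a determinant in Theorem \ref{thmdet}.
\item Theorems \ref{thmQ} and \ref{thmP} do the same for $Q(n)$ and for the non-unimodular supergroup $P(n)$. Apart from factorials, the coefficients in both cases are the products $\prod_{i<j}(\lambda_i-\lambda_j)/(\lambda_i+\lambda_j)$.
\item Corollary \ref{corspecial} gives the integrals on the corresponding special subgroups.
\end{itemize}
The integral of any given monomial is thus a coefficient in an explicit finite sum.

Uniqueness and existence of invariant integrals were studied by Scheunert and Zhang \cite{SZ1, SZ2} and by Masuoka, Shibata and Shimada \cite{MSS}. General constructions are also given in \cite{AH, DP}, and volumes of homogeneous superspaces are calculated in \cite{SS, Vo}. The closest earlier evaluations of moments concern $U(p|q)$ without a Berezinian. The case $s=0$ of Theorem \ref{thmU} is the character expansion of Lehner, Wettig, Guhr and Wei \cite{LWGW}, which rests on the orthogonality relations of Alfaro, Medina and Urrutia \cite{AMU}; see also \cite{Hai} for the quantum case. In \cite{LWGW} the expansion is summed on the basis of a conjectured identity, and the insertion of a Berezinian is left open. Both points are settled in Section \ref{secU}. We know of no earlier evaluation of the moments on $Q(n)$ or $P(n)$.

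Two ideas that we use are borrowed. The first is to characterise the generating function by the differential equation that expresses the defining relations of the group, as Br\'ezin and Gross did for $U(N)$ \cite{BG}. The second is continuation in the dimension, which was used for the supersphere by De Bie and Sommen \cite{DS} and for volumes by Voronov \cite{Vo}. Generating functions of the same kind underlie the Pizzetti formulas of Coulembier and Kieburg \cite{CK}.

Section \ref{secprel} collects notation and known results, and Section \ref{secoutline} explains the method. Sections \ref{secOSp} and \ref{secU} deal with $OSp(m|2n)$ and $U(p|q)$. In Section \ref{secseries} we solve a system of differential equations, which is applied to $Q(n)$ and $P(n)$ in Sections \ref{secQ} and \ref{secP}. The special subgroups are treated in Section \ref{secspecial}.

\section{Preliminaries}\label{secprel}

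We work over $\mC$, and $m,n,p,q$ are positive integers. Points of a supergroup take values in a sufficiently large Grassmann algebra $\Lambda$. A supermatrix has even entries in its diagonal blocks and odd entries in the other two. We write $(x)_k=x(x+1)\cdots(x+k-1)$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. All derivatives are left derivatives.

Let $\cO(G)$ be the algebra of regular functions on $G$. It depends only on the complexification of $G$, so $\cO(U(p|q))=\cO(GL(p|q))$. An \emph{invariant integral} is a non-zero functional on $\cO(G)$ such that $\int f(hg)\,dg=\int f(g)\,dg$ for all points $h$. Constants from $\Lambda$ are taken out of the integral to the left. An invariant integral exists when the underlying group $G_0$ is reductive \cite{MSS}. It is homogeneous and unique up to a scalar \cite[Theorem 1]{SZ1}, and right translations multiply it by a character of $G$ \cite[Proposition 1]{SZ1}.

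For a variable supermatrix $A$, let $\nabla=\nabla_A$ be the matrix with entries $\nabla_{ji}=(-1)^{[i]}\partial/\partial A_{ij}$, where $[i]$ is the parity of the index $i$. For constant supermatrices $X,Y$ we have
\begin{equation}\label{rules}
\nabla\str(AX)=X,\quad \nabla(XAY)=\str(X)\,Y,\quad \nabla\Ber A=\Ber(A)\,A^{-1}.
\end{equation}

We use the following facts on symmetric functions, see \cite[Chapters I and VII]{Mac}. Let $\sfp_j$ be the power sums, $\sfs_\lambda$ the Schur functions and $H(\lambda)$ the product of the hook lengths of $\lambda$. The zonal polynomial of $\lambda\vdash k$ is
\begin{equation}\label{zonal}
Z_\lambda=\frac1{2^kk!}\sum_{\sigma\in\fS_{2k}}\chi^{2\lambda}(\sigma)\,\sfp_{\mu(\sigma)}
=2^kk!\sum_{\mu\vdash k}z_{2\mu}^{-1}\,\omega^\lambda_\mu\,\sfp_\mu .
\end{equation}
Here $\mu(\sigma)$ is the coset type, $z_{2\mu}$ is the order of the centraliser of a permutation of cycle type $2\mu$, and $\omega^\lambda$ is the zonal spherical function. For $\alpha=1$ put $C_\lambda=\sfs_\lambda/H(\lambda)$, and for $\alpha=2$ put $C_\lambda=Z_\lambda/H(2\lambda)$. In both cases let
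\[
[\delta]_\lambda=\prod_{(i,j)\in\lambda}\bigl(\delta+\alpha(j-1)-(i-1)\bigr),\qquad
\Phi_\delta=\sum_\lambda\frac{C_\lambda}{[\delta]_\lambda}.
\]
Then $Z_\lambda$ takes the value $[\delta]_\lambda$ when all $\sfp_j=\delta$, and
\begin{equation}\label{cauchy}
\sum_\lambda C_\lambda=e^{\sfp_1/\alpha},\qquad
\sum_\lambda[\delta]_\lambda C_\lambda=\exp\Bigl(\frac\delta\alpha\sum_j\frac{\sfp_j}j\Bigr).
\end{equation}
A symmetric function is evaluated at a supermatrix $M$ by $\sfp_j\mapsto\str M^j$. The classical integrals (see \cite{Ja}) are
\begin{equation}\label{james}
\int_{O(N)}e^{\tr Ag}dg=\Phi_N(A^TA),\qquad
\int_{U(N)}e^{\tr(Ag+Bg^{-1})}dg=\Phi_N(BA),
\end{equation}
with $\alpha=2$ and $\alpha=1$ respectively, and with the sums restricted to partitions with at most $N$ parts.

Finally we recall the results of Berele--Regev and Sergeev \cite{BR, Se}. Let $V=\mC^{p|q}$. The multiplicity space $V_\mu$ of the character $\chi^\mu$ in $V^{\otimes|\mu|}$ is zero if $\mu_{p+1}>q$. Otherwise it is an irreducible $GL(p|q)$-module with highest weight
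\[
\bigl(\mu_1,\dots,\mu_p\,\big|\,\max(\mu_1'-p,0),\dots,\max(\mu_q'-p,0)\bigr).
\]
Its supercharacter is $\sfs_\mu$. If $\mu\supset(q^p)$ and $\mu_{p+1}\le q$, then on $\diag(x|y)$
\begin{equation}\label{factor}
\sfs_\mu=\sfs_{(\mu_1-q,\dots,\mu_p-q)}(x)\;\sfs_{(\mu_1'-p,\dots,\mu'_q-p)}(-y)\prod_{i,j}(x_i-y_j).
\end{equation}

\begin{lemma}\label{poly}
If $s\ge0$ and $\mu\supset(q^{p+s})$, then the product of $\Ber(A)^s$ with any matrix element of $A$ on $V_\mu$ is a polynomial in the entries of $A$.
\end{lemma}
\begin{proof}
By comparison of highest weights, $\Ber^s\otimes V_\mu$ is isomorphic up to parity to $V_\nu$, where $\nu=(\mu_1+s,\dots,\mu_p+s,\mu_{p+s+1},\mu_{p+s+2},\dots)$.
\end{proof}

\section{Outline of the calculation}\label{secoutline}

Each of our supergroups has a presentation $\cO(G)=\mC[y]/(r_1,r_2,\dots)$, where the $y_i$ are the entries of $g$, or of $g$ and $g^{-1}$. Left translations act linearly on the $y_i$. Take dual variables $a_i$ of the same parities, put $\langle a,y\rangle=\sum a_iy_i$, and define $ah$ by $\langle ah,y\rangle=\langle a,hy\rangle$. The formal power series $\int e^{\langle a,y\rangle}dg$ contains the integrals of all monomials. All identities between such series are meant degree by degree.

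\begin{lemma}\label{criterion}
Let $\chi$ be a character of $G$. Suppose that a formal power series $F(a)$ satisfies $r_j(\partial_a)F=0$ for all $j$, and $F(ah)=\chi(h)F(a)$ for all points $h$ of $G$. Then $F$ is a constant multiple of $\int\chi(g)^{-1}e^{\langle a,y\rangle}dg$.
\end{lemma}
\begin{proof}
There is a unique functional $I$ on $\mC[y]$ with $F=I(e^{\langle a,y\rangle})$. Since $I(r_je^{\langle a,y\rangle})=r_j(\partial_a)F=0$, it descends to $\cO(G)$. The second hypothesis says that $f\mapsto I(\chi f)$ is left invariant, and uniqueness applies.
\end{proof}

For $OSp(m|2n)$ and $U(p|q)$ we evaluate the classical series $\Phi_\delta$ at a supermatrix. It may have a pole at the value of $\delta$ that we need, and we show that its leading Laurent coefficient gives a solution. For $Q(n)$ and $P(n)$ we restrict to diagonal matrices. In both cases this leads to the system solved in Section \ref{secseries}.

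\section{The Lie supergroup $OSp(m|2n)$}\label{secOSp}

\subsection{Definition}
In this section $\alpha=2$ and $d=m-2n$. Let $J=\sm{0&I_n\\-I_n&0}$. On even $\Lambda$-valued vectors of $V=\mC^{m|2n}$, the form $(u,v)=u_0^Tv_0+u_1^TJv_1$ is symmetric. The adjoint of a supermatrix is
\[
\begin{pmatrix}a&b\\c&e\end{pmatrix}^\na=\begin{pmatrix}a^T&c^TJ\\Jb^T&-Je^TJ\end{pmatrix},
\]
and $OSp(m|2n)$ is defined by $gg^\na=1$. On it $\Ber(g)^2=1$. Our $g$ is the matrix $X$ of \cite{CZ} with the sign of the upper right block reversed.

Let $\theta$ be the lower left block of $g$. By \cite[Theorem 5.5]{CZ}, the invariant integral is the Berezin integral over $\theta$ with density $\det(1-\theta^TJ\theta)^{-1/2}$, followed by the Haar integral over $K=O(m)\times USp(2n)$. We give $K$ volume one and fix the sign so that
\begin{equation}\label{normOSp}
\int\Bigl(\prod_{i\le m,\,j\le n}\theta_{j+n,i}\theta_{ji}\Bigr)f\,dg=\int_Kf|_K .
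\end{equation}

\subsection{The differential equation}
Put $M=A^\na A$ and, for invertible $A$,
\[
\cL_\delta=\nabla\nabla^\na+(\delta-d)A^{-1}\nabla^\na .
\]

\begin{lemma}\label{pdeOSp}
\begin{enumerate}
\item $C_\lambda(M)$ is a linear combination of matrix elements of $A$ on $V_{2\lambda}$. In particular it vanishes if $\lambda_{m+1}>n$.
\item For $s\in\{0,1\}$ and every symmetric function $\Phi$,
\[
\nabla\nabla^\na\bigl(\Ber(A)^s\Phi(M)\bigr)=\Ber(A)^s\cL_{d+2s}\Phi(M).
\]
\item For an indeterminate $\delta$ we have $\cL_\delta\Phi_\delta(M)=\Phi_\delta(M)\cdot1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply $\sigma A^{\otimes2k}$ to the $k$-th tensor power of the tensor in $V\otimes V$ dual to the form, and contract with $k$ copies of the form. A closed loop through $2j$ copies of $A$ gives $\str M^j$, so the result is $\sfp_{\mu(\sigma)}(M)$. The sum over $\sigma$ in \eqref{zonal} inserts a multiple of the projection onto the $\chi^{2\lambda}$-isotypic part of $V^{\otimes 2k}$.

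(2) In addition to \eqref{rules} we have $\nabla(XA^\na Y)=X^\na Y$, as one checks on the four blocks. Hence $\nabla(A^\na)^{-1}=-A^{-1}(A^\na)^{-1}$ and $\nabla\nabla^\na\Ber A=0$. Moreover
\[
\nabla\str M^j=2jM^{j-1}A^\na,\qquad \nabla^\na\str M^j=2jAM^{j-1}.
\]
The two cross terms $A^{-1}\nabla^\na\Phi$ and $(\nabla\Phi)(A^\na)^{-1}$ in the Leibniz rule are therefore equal, and (2) follows.

(3) The same rules show that $\cL_\delta\Phi(M)$ is the value at $z=M$, $\sfp_j=\str M^j$ of
\[
\sum_j2j\Bigl((\delta+j-1)z^{j-1}+\sum_{e=1}^{j-1}\sfp_ez^{j-1-e}\Bigr)\frac{\partial\Phi}{\partial\sfp_j}
+\sum_{j,l}4jl\,z^{j+l-1}\frac{\partial^2\Phi}{\partial\sfp_j\partial\sfp_l}.
\]
This operator does not involve $m$ or $n$. We claim that it maps the degree $k$ part of $\Phi_\delta$ to the degree $k-1$ part. For $\delta=N\ge k$, equation \eqref{james} and the relation $gg^T=1$ show that this is true after evaluation at an ordinary matrix $\diag(x_1,\dots,x_N)$. Since $x_1,\sfp_1(x),\dots,\sfp_{k-1}(x)$ are algebraically independent, the claim holds for these $\delta$. It is rational in $\delta$, so it holds identically.
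\end{proof}

\subsection{Invariant integration on $OSp(m|2n)$}
Let $[\delta]'_\lambda$ denote the product of the non-zero factors of $[\delta]_\lambda$.

\begin{theorem}\label{thmOSp}
Let $s\in\{0,1\}$, $\kappa_0=1$ and $\kappa_1=(-1)^n(2n-1)!!/m!$. Then
\[
\int_{OSp(m|2n)}\Ber(g)^se^{\str Ag}\,dg=\kappa_s\Ber(A)^s\sum_\lambda
\frac{[d+2s]'_{(n^{m+s})}}{[d+2s]'_\lambda}\,\frac{Z_\lambda(A^\na A)}{H(2\lambda)},
\]
where the sum is over the partitions $\lambda\supset(n^{m-1+2s})$ with $\lambda_{m+1}\le n$.
\end{theorem}
\begin{proof}
Let $F_s$ be the left-hand side, $\widetilde F_s$ the right-hand side without $\kappa_s$, and $\rho=(n^{m+s})$. Only partitions with $\lambda_{m+1}\le n$ contribute to $\Phi_\delta(M)$. The factor belonging to the cell $(i,j)$ vanishes at $\delta=d+2s$ exactly when
\[
i=m-1+2s-2(n-j).
\]
If $j>n$, then $i>m$ and the cell lies in no contributing partition. The cells with $j\le n$ lie in the rectangle $(n^{m-1+2s})\subset\rho$, and they include its corner if it is not empty. Consequently
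\[
\widetilde F_s=\Ber(A)^s\lim_{\delta\to d+2s}[\delta]_\rho\,\Phi_\delta(M).
\]
By Lemmas \ref{poly} and \ref{pdeOSp}, this is a power series in $A$ with $\nabla\nabla^\na\widetilde F_s=\widetilde F_s\cdot1$. Also $\widetilde F_s(Ah)=\Ber(h)^s\widetilde F_s(A)$. Lemma \ref{criterion} gives $\widetilde F_s=c_sF_s$ for a constant $c_s$.

To find $c_s$, take $A=\sm{a&\eta\\0&a'}$. Call the part of degree $2mn$ in $\eta$ the top part. By \eqref{normOSp}, the top part of $F_s$ is
\begin{equation}\label{top}
\Theta\int_K\det(x)^se^{\tr ax-\tr a'y}\,dx\,dy,\qquad\Theta=\prod_{i\le m,\,j\le n}\eta_{ij}\eta_{i,j+n}.
\end{equation}
First let $a=0$ and $a'=0$. Then $C_\lambda(M)=C_\lambda(N)$, where $N=\eta J\eta^T$. Since $A$ factors through both $\mC^{m|0}$ and $\mC^{0|2n}$, it acts by zero on $V_{2\lambda}$ unless $\lambda\subset(n^m)$. So \eqref{cauchy} gives
\begin{equation}\label{theta}
C_{(n^m)}(N)=\frac{(\frac12\tr N)^{mn}}{(mn)!}=\Theta,
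\end{equation}
and $c_0=1$.

The lowest term $\Ber(A)C_\rho(M)$ of $\widetilde F_1$ has degree $2mn+m$. The part of degree $m$ of the integral in \eqref{top} is $\det(a)/m!$, and $\Ber A=\det a/\det a'$. Hence the top part of $C_\rho(M)$ is $c_1\Theta\det(a')/m!$. This is a polynomial identity, so we may put $a=0$ and $a'=1$. Then $M=B^\na B$ with $B=\diag(0,\sqrt{1+J\eta^T\eta})$. The module $(\mC^{0|2n})_{2\rho}$ is the character $\det^{m+1}$, so Lemma \ref{pdeOSp}(1) yields
\[
C_\rho(M)=\frac{[-2n]_\rho}{H(2\rho)}\det(1+J\eta^T\eta)^{\frac{m+1}2}
=\frac{[-2n]_\rho}{H(2\rho)}\det(1+N)^{-\frac{m+1}2}.
\]
By \eqref{cauchy} and \eqref{theta}, the last factor has top part $(-1)^{mn}[m+1]_{(n^m)}\Theta$. Finally,
\[
\frac{H(2\rho)}{[-2n]_\rho}=(-1)^{n(m+1)}\prod_{i=1}^{m+1}\prod_{j=1}^n(2j+i-2),\qquad
[m+1]_{(n^m)}=\prod_{i=2}^{m+1}\prod_{j=1}^n(2j+i-2).
\]
Thus $c_1/m!=(-1)^n/(2n-1)!!$, which means $c_1=1/\kappa_1$.
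\end{proof}

The theorem can be put in the shape of a Weingarten formula. For perfect matchings $\pi,\sigma$ of $\{1,\dots,2k\}$, let $\mu(\pi,\sigma)\vdash k$ list the half-lengths of the cycles of $\pi\cup\sigma$.

\begin{corollary}
Monomials of odd degree have integral zero, and for even $\Lambda$-valued vectors $u_r,v_r$,
\[
\int\prod_{r=1}^{2k}(u_r,gv_r)\,dg=\sum_{\pi,\sigma}\Wg(\mu(\pi,\sigma))\prod_{\{a,b\}\in\pi}(u_a,u_b)\prod_{\{a,b\}\in\sigma}(v_a,v_b),
\]
where
\[
\Wg(\mu)=2^kk!\,[d]'_{(n^m)}\sum_{\substack{\lambda\vdash k,\ \lambda\supset(n^{m-1})\\ \lambda_{m+1}\le n}}\frac{\omega^\lambda_\mu}{H(2\lambda)\,[d]'_\lambda}.
\]
The least degree of a monomial with non-zero integral is $2n(m-1)$.
\end{corollary}
\begin{proof}
Take $A=\sum_rt_rv_r(u_r,\cdot)$. In the coefficient of $t_1\cdots t_{2k}$ in $\sfp_\mu(M)$, each pair $(\pi,\sigma)$ of type $\mu$ occurs $z_{2\mu}$ times. Now use \eqref{zonal}. For the last statement, note that $Z_{(n^{m-1})}$ has the value $[m]_{(n^{m-1})}\neq0$ at $\diag(I_m,0)$.
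\end{proof}

\section{The Lie supergroup $U(p|q)$}\label{secU}

\subsection{Definition}
In this section $\alpha=1$ and $d=p-q$. The algebra of regular functions is generated by the entries of $g$ and $g^{-1}$, subject to $gg^{-1}=1$. By \cite[Theorem 6.4]{CZ}, the invariant integral is the Berezin integral over the entries $g_{p+j,i}$ and $(g^{-1})_{i,p+j}$, followed by the Haar integral over $U(p)\times U(q)$. We normalise it by
\begin{equation}\label{normU}
\int\prod_{i\le p,\,j\le q}g_{p+j,i}\,(g^{-1})_{i,p+j}\,dg=1,
\end{equation}
and for $s\in\mZ$ we put
\[
F_s(A,B)=\int_{U(p|q)}\Ber(g)^{-s}e^{\str(Ag+Bg^{-1})}\,dg .
\]

\subsection{Invariant integration on $U(p|q)$}

\begin{theorem}\label{thmU}
Let $s\ge0$ and $\rho=(q^{p+s})$. Then $F_{-s}(A,B)=F_s(B,A)$ and
\[
F_s(A,B)=\frac{\Ber(A)^s}{H(s^p)}\sum_{\substack{\lambda\supset\rho\\ \lambda_{p+1}\le q}}\frac{\sfs_\lambda(BA)}{H(\lambda)}\prod_{(i,j)\in\lambda/\rho}\frac1{d+s+j-i}.
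\]
\end{theorem}
\begin{proof}
Put $M=BA$ and $\cL_\delta=\nabla_A\nabla_B+(\delta-d)A^{-1}\nabla_B$. By \eqref{rules} we have $\nabla_A\nabla_B\circ\Ber(A)^s=\Ber(A)^s\cL_{d+s}$. Moreover $\cL_\delta\Phi(M)$ is the value at $z=M$ of
\[
\sum_jj\Bigl(\delta z^{j-1}+\sum_{e=1}^{j-1}\sfp_ez^{j-1-e}\Bigr)\frac{\partial\Phi}{\partial\sfp_j}+\sum_{j,l}jl\,z^{j+l-1}\frac{\partial^2\Phi}{\partial\sfp_j\partial\sfp_l}.
\]
As in Lemma \ref{pdeOSp}(3), equation \eqref{james} implies $\cL_\delta\Phi_\delta(M)=\Phi_\delta(M)\cdot1$.

Only partitions with $\lambda_{p+1}\le q$ contribute to $\Phi_\delta(M)$. The cells with $d+s+j-i=0$ which can occur in these lie in $\rho$ and include its corner. So the sum in the theorem equals $\lim_{\delta\to d+s}[\delta]_\rho\Phi_\delta(M)$. Let $\widetilde F_s$ be its product with $\Ber(A)^s$. Left translation acts by $(A,B)\mapsto(Ah,h^{-1}B)$, so Lemmas \ref{poly} and \ref{criterion} give $\widetilde F_s=c_sF_s$.

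For $A=\sm{0&\eta\\0&0}$ and $B=\sm{0&0\\\zeta&0}$, the argument for \eqref{theta} gives $\widetilde F_0=C_{(q^p)}(M)=\prod\eta_{ij}\zeta_{ji}$. By \eqref{normU}, $c_0=1$.

Now take $A=\diag(a,a')$ and $B=\diag(b,b')$. By \eqref{factor}, the lowest homogeneous term of $\widetilde F_s$ restricts at $a'=0$ to
\[
H(q^{p+s})^{-1}\det(a)^{q+s}\det(b)^q\det(-b')^s.
\]
The Berezinian of $g$ is the determinant of the upper left block of $g$ times that of the lower right block of $g^{-1}$. Therefore $F_{s-1}=\det(\partial_a)\det(-\partial_{b'})F_s$. Cayley's identity $\det(\partial_a)\det(a)^t=(t)_p\det(a)^{t-1}$ then gives, for $s\ge1$,
\[
\frac{c_s}{H(q^{p+s-1})}=\frac{(q+s)_p\,(s)_q}{H(q^{p+s})}\,c_{s-1}.
\]
Since $H(q^{p+s})=(p+s)_qH(q^{p+s-1})$, this reads $c_s=(s)_pc_{s-1}$. Hence $c_s=H(s^p)$.

Finally, $F_0$ is symmetric in $A$ and $B$. So the integral is invariant under $g\mapsto g^{-1}$, which gives the formula for $F_{-s}$.
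\end{proof}

\begin{example}\rm
For $p=q=1$ and $BA=\diag(x|y)$, the theorem gives $F_0=\sum_{a,b}(a-b)x^ay^b/(a!\,b!)^2$. Up to the overall normalisation, this agrees with the moments calculated in \cite[Section 6.3]{CZ}.
\end{example}

\subsection{A determinant formula}
Fix an integer $s\ge0$. Let $z=(x_1,\dots,x_p,y_1,\dots,y_q)$, $\vartheta=t\,\frac{d}{dt}$ and $\phi(t)=\sum_{k\ge0}\phi_kt^k$ with $\phi_k=1/(k!(k+s)!)$. Define
\begin{align*}
\cJ_0&=\sum_{k\in\mZ_{\ge0}^{p+q}}\Delta(k)\prod_i\phi_{k_i}z_i^{k_i}=\det\bigl((\vartheta^{p+q-j}\phi)(z_i)\bigr)_{i,j=1}^{p+q},\\
\cJ_p&=\prod_{i,j}(x_i-y_j)\sum_{k\in\mZ_{\ge0}^p,\ l\in\mZ_{\ge0}^q}\frac{\Delta(k)\Delta(l)}{\prod_{i,j}(k_i+l_j+s+1)}\prod_i\phi_{k_i}x_i^{k_i}\prod_j\phi_{l_j}y_j^{l_j}.
\end{align*}
For $s=0$, the first statement below is the identity conjectured in \cite{LWGW}. The determinant manipulation in its proof is a variant of Okada's generalised Cauchy determinant \cite{Ok}.

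\begin{theorem}\label{thmdet}
We have $\cJ_p=\cJ_0$. If $BA$ is conjugate to $\diag(x|y)$, then
\[
F_s(A,B)=\Bigl(\prod_{i<p}i!\prod_{j<q}j!\Bigr)\Ber(A)^s\prod_j(-y_j)^s\;\frac{\det\bigl((\vartheta^{p+q-j}\phi)(z_i)\bigr)}{\Delta(x)\Delta(y)}.
\]
\end{theorem}
\begin{proof}
The lowest terms of $\cJ_0$ and $\cJ_p$ are positive multiples of $\Delta(z)$. So it suffices to prove $\cJ_p=\pm\cJ_0$, and by symmetry we may assume $p\ge q$. Put $\psi=\vartheta\phi$, $e_{2r}=t^r\phi$ and $e_{2r+1}=t^r\psi$. From $k(k+s)\phi_k=\phi_{k-1}$ we obtain $\vartheta e_r\in e_{r+1}+\mC e_r$ and
\[
K(t,y):=\sum_{k,l}\frac{\phi_k\phi_l\,t^ky^l}{k+l+s+1}=\frac{\psi(t)\phi(y)-\phi(t)\psi(y)}{t-y}.
\]
In particular $\cJ_0=\pm\det(e_r(z_i))$, with $0\le r<p+q$. The fraction in $\cJ_p$ is, up to a constant sign, the Cauchy--Vandermonde determinant with columns $(k_i^r)_i$ for $r<p-q$ and $(1/(k_i+l_j+s+1))_i$ for $j\le q$. With $\pi(t)=\prod_j(t-y_j)$ it follows that
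\[
\cJ_p=\pm\det\bigl(\,\pi(x_i)e_r(x_i)\ \big|\ \pi(x_i)K(x_i,y_j)\,\bigr).
\]
Now consider the $p+q$ functions
\[
t^r\phi\ \ (0\le r<q),\qquad\pi(t)K(t,y_j)\ \ (1\le j\le q),\qquad\pi e_r\ \ (0\le r<p-q).
\]
They are linear combinations of $e_0,\dots,e_{p+q-1}$. The transition matrix is block triangular, with determinant $\pm\Delta(y)\prod_j\phi(y_j)$. The last $p$ functions vanish at every $y_j$. So the determinant of the values of all $p+q$ functions at $z$ is $\pm\Delta(y)\prod_j\phi(y_j)\,\cJ_p$. This proves $\cJ_p=\cJ_0$.

In Theorem \ref{thmU} put $k_i=\lambda_i-q+p-i$ and $l_j=\lambda_j'-p-s+q-j$. Then
\begin{align*}
\frac1{H(\lambda)}&=\frac{\Delta(k)\Delta(l)}{\prod_ik_i!\,\prod_j(l_j+s)!\,\prod_{i,j}(k_i+l_j+s+1)},\\
H(s^p)\prod_{\lambda/\rho}(d+s+j-i)&=\prod_i\frac{(k_i+s)!}{(p-i)!}\prod_j\frac{(-1)^{l_j-q+j}\,l_j!}{(q-j)!}.
\end{align*}
Together with \eqref{factor} and the bialternant formula for Schur polynomials, this gives the stated expression with $\cJ_p$ in place of the determinant.
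\end{proof}

\section{A family of antisymmetric series}\label{secseries}

For any number of arguments, write
\[
S(a_1,\dots,a_r)=\prod_{i<j}\frac{a_i-a_j}{a_i+a_j}.
\]
For an integer $s\ge0$ put $u(a)=1/(\Gamma(a-s)\Gamma(a+s+1))$ and
\[
f_s(x)=\sum_{a_1,\dots,a_n>s}S(a_1,\dots,a_n)\prod_{i=1}^nu(a_i)x_i^{a_i-1}.
\]
On antisymmetric power series divisible by $(x_1\cdots x_n)^s$ we consider the operators
\[
\cD_if=\partial_i^2(x_if)-\frac{s(s+1)}{x_i}f+2\sum_{j\ne i}\partial_j\Bigl(\frac{x_jf}{x_j-x_i}\Bigr).
\]
Neither $u$ nor $\cD_i$ changes under $s\mapsto-s-1$, and we set $f_{-s-1}=f_s$. Because $f$ vanishes on $x_j=x_i$, the series $\partial_j\bigl(x_jf/(x_j-x_i)\bigr)$ arises from $f$ by the substitution
\begin{equation}\label{subst}
x_j^{a-1}\longmapsto\sum_{b+c=a,\ b,c\ge1}b\,x_j^{b-1}x_i^{c-1}.
\end{equation}

After division by $(x_1\cdots x_n)^s\Delta(x)$, the system in the next lemma is that of a Bessel function of quaternionic matrix argument, for which Pfaffian expressions can be found in \cite{CK}. We need the individual Taylor coefficients and give a direct proof.

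\begin{lemma}\label{series}
The series $f_s$ satisfies $\cD_if_s=f_s$ for all $i$. Every antisymmetric solution divisible by $(x_1\cdots x_n)^s$ is a multiple of $f_s$.
\end{lemma}
\begin{proof}
By antisymmetry we may take $i=1$. Both $f_s$ and $\cD_1f_s$ are divisible by $(x_1\cdots x_n)^s$. We compare their coefficients of $x_1^{k-1}\prod_{j\ge2}x_j^{b_j-1}$ for $k,b_j>s$, using \eqref{subst} and $(k-s)(k+s+1)u(k+1)=u(k)$. With $b=(b_2,\dots,b_n)$, we have to prove
\begin{equation}\label{coeff}
u(k)S(k+1,b)+\sum_{a}\sum_{j\ge2}2b_j\,u(a)\frac{u(b_j+c)}{u(b_j)}S(a,b+c\varepsilon_j)=u(k)S(k,b).
\end{equation}
Here $a$ runs over $s+1,\dots,k$, we write $c=k+1-a$, and $\varepsilon_j$ is the unit vector in position $j$. For a fixed integer $k-s$, both sides are meromorphic in $s$ and $b$, and regular at the values in question. We may therefore take $s$ and $b$ to be generic complex numbers.

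Put $R(x)=\prod_{j\ge2}(x-b_j)/(x+b_j)$ and consider the rational functions
\begin{align*}
\Psi_a(x)&=u(a)\frac{u(x+c)}{u(x)}\,S(a,x+c,-x,b)\\
&=\frac{u(a)S(b)R(a)}{(x-s)_c(x+s+1)_c}\cdot\frac{R(x+c)}{R(x)}\cdot\frac{(a-x-c)(a+x)(2x+c)}{(a+x+c)(a-x)\,c}.
\end{align*}
The poles of $\Psi_a$ are simple. They lie at the points $b_j$, $a$ and $s-r$ for $0\le r<c$, and at their images under $x\mapsto-x-c$. Since $\Psi_a(-x-c)=-\Psi_a(x)$, a pole and its image have the same residue. At infinity, $\Psi_a=O(x^{-3})$ if $c>1$, while $\Psi_k\sim2u(k)S(k,b)/x$. So the residues at $b_j$, $a$ and $s-r$, summed over all $a$, add up to $u(k)S(k,b)$. They are as follows.
\begin{itemize}
\item The residue at $b_j$ is the term $(a,j)$ of the double sum in \eqref{coeff}.
\item The residue at $a$ is $2a\,u(k+1)S(k+1,b)$. As $\sum_a2a=(k-s)(k+s+1)$, these add up to $u(k)S(k+1,b)$.
\item The residue at $s-r$ is $\gamma_ru(a)u(a')S(a,a',r-s,b)$, where $a'=s-r+c$ and $\gamma_r$ is the residue of $1/u$ at $s-r$. For fixed $r$, the pair $(a,a')$ runs over all elements of $(s+\mZ_{>0})^2$ with sum $k+1+s-r$. The expression is antisymmetric in $a$ and $a'$, so these residues cancel.
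\end{itemize}
This proves \eqref{coeff}.

Now let $f\ne0$ be any solution. Its lowest homogeneous part $f^0$ satisfies $\cD_1f^0=0$. Let $\prod x_i^{a_i-1}$ be the lexicographically largest monomial of $f^0$, so that $a_1>\dots>a_n>s$. The coefficient of $x_1^{-1}\prod x_i^{a_i-1}$ in $\cD_1f^0$ gives
\[
a_1(a_1-1)-s(s+1)=2(a_2+\dots+a_n).
\]
The left-hand side is twice the sum of all integers strictly between $s$ and $a_1$. Hence $a=(s+n,\dots,s+1)$. Every non-zero solution thus contains one and the same monomial, and the solution space is one-dimensional.
\end{proof}

\section{The Lie supergroup $Q(n)$}\label{secQ}

\subsection{Definition}
For $x\in\Lambda$, let $x_0$ and $x_1$ be its even and odd parts and put $\bar x=x_0-x_1$. The queer supergroup consists of the invertible supermatrices $\sm{g_0&g_1\\g_1&g_0}$, all of which have Berezinian one. We identify such a supermatrix with $g=g_0+g_1$. The points of $Q(n)$ are then the invertible $n\times n$ matrices with arbitrary entries in $\Lambda$.

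In this section $A$ and $B$ are also $n\times n$ matrices with arbitrary entries, so that each entry comprises one even and one odd variable. The odd trace $(\tr X)_1$ is cyclic. We put $M=AB$ and $\tau_a=(\tr M^a)_1$.

\subsection{Invariant integration on $Q(n)$}

\begin{theorem}\label{thmQ}
The invariant integral on $Q(n)$ can be normalised so that
\[
\int_{Q(n)}\exp\bigl((\tr(Ag+g^{-1}B))_0\bigr)\,dg=\sum_{\lambda_1>\dots>\lambda_n>0}\ \prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\cdot\frac{\tau_{\lambda_1}\cdots\tau_{\lambda_n}}{(\lambda_1!\cdots\lambda_n!)^2}.
\]
\end{theorem}
\begin{proof}
Let $F$ be the right-hand side. It is invariant under $(A,B)\mapsto(Ah,h^{-1}B)$. If $M=\diag(x_i+\xi_i)$ with $x_i$ even and $\xi_i$ odd, then
\begin{equation}\label{Qdiag}
\tau_a=\sum_jax_j^{a-1}\xi_j,\qquad F=\xi_1\cdots\xi_nf_0(x).
\end{equation}
In particular $F\ne0$. On the exponential, multiplication by the entries of $g$ and of $g^{-1}$ is effected by
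\[
(\nabla_A)_{ij}=\frac\partial{\partial(A_{ji})_0}+\frac\partial{\partial(A_{ji})_1},\qquad
(\nabla_B)_{ij}=\frac\partial{\partial(B_{ji})_0}-\frac\partial{\partial(B_{ji})_1}.
\]
By Lemma \ref{criterion} it remains to show that $\nabla_B\nabla_AF=F\cdot1$.

Write $F_a=\partial F/\partial\tau_a$ and $F_{ba}=\partial F_a/\partial\tau_b$. Then $\nabla_AF=\sum_aaBM^{a-1}F_a$. The operator $\partial=\partial_{x_0}-\partial_{x_1}$ obeys
\[
\partial(vw)=(\partial v)w+v\,\partial_{x_0}w-\bar v\,\partial_{x_1}w,
\]
and $\partial(vxw)=2v_1w$ for constant $v,w$. Differentiating each occurrence of $B$ therefore gives
\[
\nabla_B(BM^{a-1})=2\sum_{b+c=a,\ b,c\ge1}\tau_bM^{c-1}.
\]
For the terms in which $F_a$ is differentiated, take $x=B_{ji}$, $v=a(BM^{a-1})_{jk}$ and $w=b(M^{b-1}A)_{ij}$. Then $\partial_{x_0}\tau_b=w_1$, $\partial_{x_1}\tau_b=w_0$ and $vw_1-\bar vw_0=-\overline{wv}$. These terms add up to $-\sum_{a,b}ab\,\bar M^{a+b-1}F_{ba}$, which is zero because $F_{ba}=-F_{ab}$. Hence
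\begin{equation}\label{Qpde}
\nabla_B\nabla_AF-F\cdot1=\sum_{b,c\ge1}2(b+c)\,\bar M^{c-1}\,\tau_bF_{b+c}-F\cdot1 .
\end{equation}

The right-hand side is a combination of powers of $\bar M$. Its coefficients are conjugation invariant and all have the same parity. So its vanishing depends only on the conjugacy class of $M$. It suffices to treat those $M$ whose numerical part has distinct eigenvalues. Such an $M$ can be diagonalised, by removing the off-diagonal entries order by order in the nilpotent ideal of $\Lambda$.

For diagonal $M$ all coefficients are multiples of $\xi_1\cdots\xi_n$, so $\bar M$ may be replaced by $\diag(x_i)$. The $i$-th diagonal entry of the sum in \eqref{Qpde} is obtained from $F$ by replacing one factor $\tau_a$ at a time by $2a\sum_{b+c=a}x_i^{c-1}\tau_b$. By \eqref{Qdiag}, this amounts to applying \eqref{subst} to $f_0$, multiplying by $2$ and summing over all $j$. The term $j=i$ gives $\partial_i^2(x_if_0)$. So the $i$-th entry of \eqref{Qpde} is $\xi_1\cdots\xi_n(\cD_if_0-f_0)$, which vanishes by Lemma \ref{series}.
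\end{proof}

Taking $A$ and $B$ diagonal gives a product formula for individual moments.

\begin{corollary}
For all positive integers $a_1,\dots,a_n$,
\[
\int_{Q(n)}\prod_{i=1}^n(g_{ii})_1\,(g_{ii})_0^{a_i-1}\bigl((g^{-1})_{ii}\bigr)_0^{a_i}\,dg=(-1)^{\binom n2}\prod_{i<j}\frac{a_i-a_j}{a_i+a_j}.
\]
\end{corollary}

\section{The Lie supergroup $P(n)$}\label{secP}

\subsection{Definition}
We return to supermatrices, now of size $n|n$, and redefine the anti-involution as
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}^\na=\begin{pmatrix}d^T&-b^T\\c^T&a^T\end{pmatrix}.
\]
It satisfies $\str X^\na=-\str X$. The periplectic supergroup is defined by $g^\na g=1$. By uniqueness of the block Gauss decomposition, its points are the products
\begin{equation}\label{gauss}
g=\begin{pmatrix}1&0\\\gamma&1\end{pmatrix}\begin{pmatrix}v&0\\0&v^{-T}\end{pmatrix}\begin{pmatrix}1&\beta\\0&1\end{pmatrix}=\begin{pmatrix}v&v\beta\\\gamma v&v^{-T}+\gamma v\beta\end{pmatrix},
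\end{equation}
with $v\in GL(n)$, $\gamma^T=-\gamma$ and $\beta^T=\beta$. We have $\Ber g=\det(v)^2$. The first lemma follows the pattern of the type I examples in \cite{SZ1}.

\begin{lemma}\label{haarP}
Up to a constant,
\[
\int f\,dg=\int_{U(n)}\det(v)^{1-n}f_{\rm top}(v)\,dv,
\]
where $f_{\rm top}$ is the coefficient of highest degree in $\gamma$ and $\beta$. Moreover $\int f(gh)\,dg=\Ber(h)^{-1}\int f(g)\,dg$.
\end{lemma}
\begin{proof}
Characters are trivial on the two purely odd subgroups in \eqref{gauss}. So the integral is invariant under translations of both $\gamma$ and $\beta$, and depends only on $f_{\rm top}$. Left translation by $\diag(w,w^{-T})$ turns $f_{\rm top}(v)$ into $\det(w)^{1-n}f_{\rm top}(wv)$, which forces the first formula. Right translation turns it into $\det(w)^{-1-n}f_{\rm top}(vw)$, which gives the second.
\end{proof}

\subsection{Restriction to diagonal matrices}
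Let $X_{[ij]}$ be the $1|1$ supermatrix cut out of $X$ by the rows $i,n+i$ and the columns $j,n+j$. Then $(X^\na)_{[ij]}=X_{[ji]}^\na$. For $i\neq j$ and a $1|1$ supermatrix $U$, let $E_{ij}(U)$ have the block $U$ in position $[ij]$, the block $-U^\na$ in position $[ji]$, and zeros elsewhere. It is a point of the Lie superalgebra of $P(n)$.

Let $\fD$ be the space of supermatrices $A$ whose only non-zero blocks are $A_i=A_{[ii]}=\sm{a_i&b_i\\c_i&d_i}$. For any $A$ we put $M=-AA^\na$. On $\fD$ its blocks are
\[
M_i=\begin{pmatrix}x_i&0\\\xi_i&x_i\end{pmatrix},\qquad x_i=-a_id_i-b_ic_i,\quad\xi_i=-2c_id_i.
\]
The role of the products of odd traces is taken over by the mixed discriminants of the lower left blocks of powers of $M$,
\[
T_\lambda(M)=\sum_{\sigma,\pi\in\fS_n}\sgn(\sigma\pi)\,(M^{\lambda_1})_{n+\sigma(1),\pi(1)}\cdots(M^{\lambda_n})_{n+\sigma(n),\pi(n)} .
\]

\begin{lemma}\label{diagP}
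\begin{enumerate}
\item A regular function on $GL(n|n)$ is determined by its values on the products $hAh'$ with $h,h'\in P(n)$ and $A\in\fD$ invertible.
\item For $A\in\fD$ and $h\in P(n)$,
\[
T_\lambda(hMh^{-1})=\Ber(h)^{-1}\,\xi_1\cdots\xi_n\det\bigl(\lambda_jx_i^{\lambda_j-1}\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) It suffices to show that $(h,A,h')\mapsto hAh'$ is a submersion at $(1,A,1)$, for a numerical $A$ with distinct $x_i$. The differential reaches all diagonal blocks. If $E_{ij}(U)A+AE_{ij}(U')=0$, then
\[
UA_j+A_iU'=0,\qquad A_i^\na U+U'A_j^\na=0.
\]
This implies $(x_i-x_j)U=0$, and then $U=U'=0$. By a dimension count, the differential also reaches the blocks $[ij]$ and $[ji]$.

(2) Write $h=h_+h_0h_-$, with factors as in \eqref{gauss} but in the opposite order. Conjugation by $h_+$ does not change lower left blocks. Conjugation by $h_0=\diag(w,w^{-T})$ multiplies $T_\lambda$ by $\det(w)^{-2}$. So let $h=\sm{1&0\\\gamma&1}$. The lower left block of $hM^kh^{-1}$ has diagonal entries $kx_i^{k-1}\xi_i$ and off-diagonal entries $\gamma_{ij}(x_j^k-x_i^k)$.

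Collect the terms of $T_\lambda$ with a fixed $\omega=\pi\sigma^{-1}$, and order their odd factors by rows. Their sum is a multiple of a determinant. Its $i$-th row is $(\lambda_jx_i^{\lambda_j-1})_j$ if $\omega(i)=i$, and $(x_{\omega(i)}^{\lambda_j}-x_i^{\lambda_j})_j$ otherwise. The rows along a non-trivial cycle of $\omega$ add up to zero. Hence only $\omega=1$ contributes.
\end{proof}

\subsection{Invariant integration on $P(n)$}

\begin{theorem}\label{thmP}
The invariant integral on $P(n)$ can be normalised so that, for all $s\in\mZ$,
\begin{multline*}
\int_{P(n)}\Ber(g)^se^{\str Ag}\,dg\\
=\frac{(-1)^{ns}}{\Ber(A)^s}\sum_\lambda\ \prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\cdot\frac{T_\lambda(-AA^\na)}{\prod_i\lambda_i\,(\lambda_i+s)!\,(\lambda_i-s-1)!}.
\end{multline*}
The sum is over the integers $\lambda_1>\dots>\lambda_n>\max(s,-s-1)$.
\end{theorem}
\begin{proof}
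Let $F_s$ be the left-hand side. By Lemma \ref{haarP},
\begin{equation}\label{covP}
F_s(hAh')=\Ber(h)^{-s-1}\Ber(h')^{-s}F_s(A)\qquad\text{for }h,h'\in P(n).
\end{equation}

\emph{Step 1: the shape of $F_s$ on $\fD$.} Suppose that $a_i^kb_i^\epsilon c_i^{\epsilon'}d_i^l$ is the part involving $A_i$ of a monomial of $F_s|_\fD$. Equation \eqref{covP} for diagonal $h,h'$ gives
\[
k-l+\epsilon-\epsilon'=-2s-2,\qquad k-l-\epsilon+\epsilon'=-2s.
\]
Hence $\epsilon=0$, $\epsilon'=1$ and $l=k+2s+1$. So $F_s|_\fD$ does not depend on the $b_i$, and
\begin{equation}\label{shape}
F_s|_\fD=f(x)\prod_{i=1}^n2c_i\,a_i^{-s}(-d_i)^{s+1}
\end{equation}
for a power series $f$ divisible by $(x_1\cdots x_n)^{\max(s,-s-1)}$. Conjugation by permutation matrices shows that $f$ is antisymmetric.

\emph{Step 2: the differential equation.} Take $A\in\fD$ with all $b_i=0$ and all $x_i-x_j$ invertible. Write $\varphi\equiv\varphi'$ if $(\varphi-\varphi')\Ber(g)^se^{\str Ag}$ has integral zero. Infinitesimal invariance under left and right translation by $E_{ij}(U)$, applied to $g_{[ij]}\Ber(g)^se^{\str Ag}$, gives
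\begin{align*}
Ug_{[jj]}+g_{[ij]}\str\bigl(U(g_{[ji]}A_i+A_j^\na g_{[ij]}^\na)\bigr)&\equiv0,\\
g_{[ii]}U+g_{[ij]}\str\bigl(U(A_jg_{[ji]}+g_{[ij]}^\na A_i^\na)\bigr)&\equiv0.
\end{align*}
Replace $U$ by $UA_j$ in the first relation and by $A_iU$ in the second, and subtract. The terms with $g_{[ji]}$ cancel, and we obtain
\begin{equation}\label{ward}
g_{[ij]}\str\bigl(Wg_{[ij]}^\na\bigr)\equiv g_{[ii]}A_iU-UA_jg_{[jj]},\qquad W=-A_i^\na A_iU-UM_j .
\end{equation}
We have $-A_i^\na A_i=x_i+\nu$ and $M_j=x_j+\mu$, where $\nu=\sm{0&0\\-2a_ic_i&0}$ and $\mu=\sm{0&0\\\xi_j&0}$. So $W$ can be taken as the free variable, with
\[
U=\frac W{x_i-x_j}-\frac{\nu W-W\mu}{(x_i-x_j)^2}-\frac{2\nu W\mu}{(x_i-x_j)^3}.
\]
Apply $\nabla_W$ to \eqref{ward} and use \eqref{rules}. The term $UA_jg_{[jj]}$ gives zero, since $\str1=\str\nu=0$. Multiples of $\mu$ do not affect the upper left entry. Therefore
\[
\bigl(g_{[ij]}^\na g_{[ij]}\bigr)_{11}\equiv\frac{\str(A_ig_{[ii]})}{x_i-x_j}-\frac{\str(A_i\nu g_{[ii]})}{(x_i-x_j)^2}.
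\]
Inserting $\str(A_ig_{[ii]})$ in the integral applies the Euler operator in $A_i$ to \eqref{shape}, which replaces $f$ by $2\partial_i(x_if)$. Inserting $\str(A_i\nu g_{[ii]})$ applies $2x_ic_i\partial_{c_i}$, which replaces $f$ by $2x_if$. So inserting $(g_{[ij]}^\na g_{[ij]})_{11}$ replaces $f$ by
\[
2\,\partial_i\Bigl(\frac{x_if}{x_i-x_j}\Bigr).
\]
Since $F_s|_\fD$ is independent of $b_j$, inserting $(g_{[jj]}^\na g_{[jj]})_{11}$ applies $-\partial_{a_j}\partial_{d_j}$. This replaces $f$ by $\partial_j^2(x_jf)-s(s+1)f/x_j$. The relation $\sum_ig_{[ij]}^\na g_{[ij]}=1$ now gives $\cD_jf=f$. By Lemma \ref{series}, $f=\kappa_sf_s$ for a constant $\kappa_s$.

By Lemma \ref{diagP}(2), the right-hand side of the theorem restricts on $\fD$ to \eqref{shape} with $f=f_s$, and it satisfies \eqref{covP} for $A\in\fD$. By Lemma \ref{diagP}(1), $F_s$ equals $\kappa_s$ times that right-hand side.

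\emph{Step 3: $\kappa_s$ does not depend on $s$.} Put $t_i=g_{ii}$, $t_i'=g_{n+i,n+i}$ and $\theta_i=g_{i,n+i}$. The coefficients of \eqref{shape} give
\begin{equation}\label{momP}
\int\Ber(g)^s\prod_{i=1}^nt_i^{\lambda_i-s-1}(t_i')^{\lambda_i+s}\theta_i\,dg=\pm2^n\kappa_sS(\lambda),
\end{equation}
with a sign depending only on $n$. Take $\lambda_i=N(n+1-i)$ with $N$ large, so that $S(\lambda)$ is a non-zero constant. Fix an integer $r>|s|$. The integrands for $s$ and for $0$ differ by
\[
\psi\prod_i(t_it_i')^{\lambda_i-r}\theta_i,\qquad
\psi=\Ber(g)^s\prod_it_i^{r-s-1}(t_i')^{r+s}-\prod_it_i^{r-1}(t_i')^r.
\]
The function $\psi$ is independent of $N$ and vanishes on the diagonal torus. We estimate the integral of this difference with Lemma \ref{haarP}.

For $v\in U(n)$ we have $t_it_i'=|v_{ii}|^2+v_{ii}(\gamma v\beta)_{ii}$. Put $\varrho^2=\sum_{i\ne j}|v_{ij}|^2$ and $L=\binom n2$. Then $\prod_i|v_{ii}|^2\le e^{-\varrho^2}$, and $\varrho$ is comparable to the distance from the torus, which has codimension $2L$. Expand the powers of $t_it_i'$. A term with $k$ factors $(\gamma v\beta)_{ii}$ vanishes for $k>L$. Otherwise its top coefficient is $O(N^ke^{-N\varrho^2/2})$. If $k=L$, these factors and the $\theta_i$ use up all odd variables. Then only $\psi|_{\gamma=\beta=0}=O(\varrho)$ contributes. Since
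\[
\int_{U(n)}\varrho^je^{-N\varrho^2/2}\,dv=O(N^{-L-j/2}),
\]
the integral of the difference is $O(N^{-1/2})$. By \eqref{momP}, $\kappa_s=\kappa_0$. As $F_0\neq0$, we can rescale the integral so that $\kappa_0=1$.
\end{proof}

\section{The special subgroups}\label{secspecial}

For $G=OSp(m|2n)$, $U(p|q)$ or $P(n)$, let $SG$ be the kernel of the Berezinian. On $Q(n)$ there is the odd determinant, a non-zero odd regular function with $\odet(hg)=\odet h+\odet g$. Its kernel is $SQ(n)$.

\begin{corollary}\label{corspecial}
The invariant integral on $SG$ is $f|_{SG}\mapsto\sum_s\int_G\Ber^sf$, where $s\in\{0,1\}$ for $OSp(m|2n)$ and $s\in\mZ$ otherwise. Its generating function is therefore the sum over $s$ of the series in Theorem \ref{thmOSp}, \ref{thmU} or \ref{thmP}. The invariant integral on $SQ(n)$ is $f|_{SQ(n)}\mapsto\int_{Q(n)}\odet\cdot f$.
\end{corollary}
\begin{proof}
The non-zero functionals $f\mapsto\int\Ber^sf$ transform under left translations by distinct characters. Every $f$ lies in a finite dimensional submodule of $\cO(G)$, and the non-zero restrictions of these functionals to it are linearly independent. So the sum is finite for each $f$, and it is not identically zero. It is left $SG$-invariant and kills the ideal generated by $\Ber-1$.

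The functional for $Q(n)$ is left $SQ(n)$-invariant, and it kills the ideal generated by $\odet$ because $\odet^2=0$. If it were zero, left translation by $h$ would give $\odet(h)\int f=0$ for all $h$ and $f$, which is false.
\end{proof}

\section{Conclusion}

Theorems \ref{thmOSp}, \ref{thmU}, \ref{thmQ} and \ref{thmP} determine the invariant integral of every regular function on the four classical series of supergroups, with no integration left to perform. For $OSp(m|2n)$ and $U(p|q)$ the answer is a leading Laurent coefficient, in the dimension, of the classical series. For $Q(n)$ and $P(n)$ it is governed by one family of antisymmetric series with product coefficients. For the subgroups of Berezinian one we obtain explicit generating functions as well, while for $SQ(n)$ we obtain a reduction to the moments on $Q(n)$. The exceptional supergroups are not treated here.

\end{document}
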